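\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\av}{\boldsymbol{a}}
\newcommand{\ev}{\boldsymbol{e}}
\newcommand{\gv}{\boldsymbol{g}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\pv}{\boldsymbol{p}}
\newcommand{\sv}{\boldsymbol{s}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\Hm}{\boldsymbol{H}}
\newcommand{\gam}{\boldsymbol{\gamma}}

\begin{document}

\title{On the MISO Channel with Feedback:\\ A Short Proof of the Exact Beamforming Gain}
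\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multiple-input single-output (MISO) Rayleigh block fading channel with $M$ antennas, coherence length $T_c=M^{\alpha}$, noiseless output feedback, and no prior channel state information. Chen proved that its capacity stays bounded as $M\to\infty$ when $T_c$ is fixed. He also proved that its beamforming gain equals $\min\{\alpha,1\}$ under a fourth moment input constraint and lies between $\min\{\alpha,1\}$ and $\min\{2\alpha,1\}$ under a second moment constraint. We give a short proof of these results. Applying the Gram--Schmidt process to the inputs of each block turns any feedback code into an equally good code on $\min\{M,T_c\}$ antennas, to which the textbook converse applies. The proof improves each of Chen's capacity bounds for this channel. It also shows that the gain is $\min\{\alpha,1\}$ under the second moment constraint, as he conjectured.
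\end{abstract}

\section{Introduction}

A transmitter that has $M$ antennas and knows the channel can raise the received power by a factor of about $M$, so that capacity grows like $\log M$. In a frequency-division system this knowledge has to be learned from what the receiver feeds back, and it expires after a coherence block of $T_c$ channel uses. This leads to the following question: \emph{How many antennas can a transmitter exploit if it learns the channel only through feedback?}

Chen \cite{Chen} studied this problem for arbitrary, possibly nonlinear, feedback codes. He showed that infinitely many antennas give only a finite capacity when $T_c$ is finite. For $T_c=M^\alpha$ he determined the beamforming gain, that is, the coefficient of $\log M$ in the capacity, under a fourth moment input constraint. Under the usual second moment constraint his bounds differ by a factor of up to two. His converse follows the transmitter's minimum mean square error (MMSE) channel estimate through each block and bounds the moments of this estimate recursively.

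Our converse uses no channel estimate. To see the idea, take $T_c=2$. The two inputs of a block lie in a plane, however the second one is chosen. The transmitter can send the first input on antenna~1, and send the components of the second input parallel and orthogonal to the first on antennas~1 and~2. The fading is isotropic, so the receiver sees the same statistics. Two antennas are therefore as good as any larger number.

The contribution of this work is to carry out this reduction for every $T_c$ and to derive the results of \cite{Chen} from it. One argument covers both input constraints, and the factor of two disappears.

{\bf Related works:} For the channel \emph{without} feedback, Marzetta and Hochwald \cite{MH} proved that antennas beyond $T_c$ do not increase capacity. They noted that the output law depends only on the Gram matrix of the input block, and replaced the block by a Cholesky factor of that matrix. Our reduction is their idea together with two observations: the first fact remains true with feedback, and the triangular factor can be computed causally. Their theorem is mentioned in \cite{Chen} as an analogy but is not used in the proofs. A related principle is familiar in query complexity, where adaptive orthonormal queries to a Gaussian matrix can be replaced by coordinate queries (see, e.g., \cite[Lemma~4]{SWYZ}).

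The other ingredients are known. After the reduction we use the usual bound for a fading channel with known state (cf.~\cite{GV}), and we split the logarithm as in the treatment of the ideal channel in \cite[Appendix~A]{Chen}. The achievability scheme is that of \cite{Chen}; training about $T_c/\log T_c$ antennas goes back to Santipach and Honig \cite{SH}. Its analysis uses the linear estimation bound of \cite{Medard,LS}. We know of no earlier proof of Chen's theorems other than his own, and of no earlier proof of his conjecture.

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:converse} and~\ref{sec:ach} contain the converse and the achievability proof, and Section~\ref{sec:concl} compares them with \cite{Chen}. Random quantities are bold and their realizations are not. We write $y^t=(y_1,\dots,y_t)$, and $(\cdot)^\T$, $(\cdot)^*$, $(\cdot)^\He$ for the transpose, conjugate and conjugate transpose. Mutual information and differential entropy are $\Imu$ and $\hen$, the proper complex Gaussian law is $\CN$, and $\log$ has base~$2$.

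\section{System model}\label{sec:model}

The model is that of \cite{Chen}, except that we also allow $M=1$. The output at time $t$ is
\begin{equation}
\yv_t=\hv_t^\T\xv_t+\zv_t,\qquad t=1,\dots,n,
\end{equation}
where $\xv_t\in\Cx^M$ is the input, $\zv_t\sim\CN(0,1)$ is the noise, and $\hv_t\sim\CN(0,I_M)$ is the fading vector. The $n=LT_c$ channel uses are divided into consecutive blocks $B_1,\dots,B_L$ of length $T_c$, and $\hv_t$ is constant on each block. The message $\wv$ is uniform on $\{1,\dots,2^{nR}\}$. The message, the $L$ fading vectors and the $n$ noise samples are mutually independent.

A feedback code consists of measurable encoding maps $f_1,\dots,f_n$, with
\[
\xv_t=f_t(\wv,\yv^{t-1}),
\]
and a decoder that estimates $\wv$ from $\yv^n$. Given constants $P,\kappa>0$, the code must satisfy either the \emph{second moment} constraint
\begin{equation}\label{eq:second}
\frac1n\sum_{t=1}^n\E\|\xv_t\|^2\le P
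\end{equation}
or the \emph{fourth moment} constraint
\begin{equation}\label{eq:fourth}
\frac1n\sum_{t=1}^n\E\|\xv_t\|^4\le\kappa^2P^2 .
\end{equation}
The capacity $C=C(M,T_c)$ is the supremum of the rates $R$ at which such codes can have average error probability tending to zero. Throughout,
\[
m\triangleq\min\{M,T_c\}.
\]

\subsection{Beamforming gain}

Fix $P$, $\kappa$ and $\alpha\ge0$, and let the integer $T_c$ depend on $M$ so that $\log T_c/\log M\to\alpha$. This covers $T_c=M^\alpha$ with any rounding and, for $\alpha=0$, any fixed $T_c$. The beamforming gain is
\[
b(\alpha)\triangleq\limsup_{M\to\infty}\frac{C(M,T_c)}{\log M}.
\]
Note that $\log m/\log M\to\min\{\alpha,1\}$.

\section{Main results}\label{sec:results}

\begin{theorem}[Beamforming gain, second and fourth moments]\label{thm:gain}
Under either \eqref{eq:second} or \eqref{eq:fourth}, the channel of Section~\ref{sec:model} has
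\[
b(\alpha)=\min\{\alpha,1\}\qquad\text{for all }\alpha\ge0,
\]
and $\sup_M C(M,T_c)<\infty$ for every fixed $T_c$.
\end{theorem}

Theorem~\ref{thm:gain} follows from the upper bounds of Theorem~\ref{thm:upper} and the lower bound of Theorem~\ref{thm:lower} (see Remarks~\ref{rmk:upper} and~\ref{rmk:lower}). It contains \cite[Theorems~1 and~2]{Chen} and the conjecture stated after them. The reason behind it is that antennas beyond the coherence length give no gain at all.

\begin{theorem}[Number of useful antennas]\label{thm:antennas}
Under either \eqref{eq:second} or \eqref{eq:fourth}, $C(M,T_c)=C(m,T_c)$.
\end{theorem}

The inequality $C(M,T_c)\ge C(m,T_c)$ holds because antennas can be left silent. The reverse inequality follows from Lemma~\ref{lem:reduction} below.

\section{Converse: second and fourth moment input constraints}\label{sec:converse}

\begin{theorem}[Upper bounds]\label{thm:upper}
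Under the second moment constraint,
\begin{equation}\label{eq:ub2}
C\le\log(1+m)+\log(1+P).
\end{equation}
Under the fourth moment constraint,
\begin{equation}\label{eq:ub4}
C\le\log\bigl(1+\sqrt{m(m+1)}\,\kappa P\bigr).
\end{equation}
\end{theorem}

\begin{remark}[Proof of Theorem~\ref{thm:gain}, upper bound]\label{rmk:upper}
Both bounds are $\log m+O(1)$, so $b(\alpha)\le\min\{\alpha,1\}$. Since $m\le T_c$, both are bounded in $M$ when $T_c$ is fixed.
\end{remark}

{\bf Roadmap of the proof:} Steps~1 and~2 prove the following lemma, which leaves only $m$ antennas. Step~3 then gives the fading to the receiver and bounds the rate.

\begin{lemma}[Antenna reduction]\label{lem:reduction}
For every feedback code on $M>T_c$ antennas, there is a feedback code on $T_c$ antennas with the same decoder and the same joint law of $(\wv,\yv^n,\|\xv_1\|,\dots,\|\xv_n\|)$. In particular, the two codes have the same rate and error probability, and the same moments in \eqref{eq:second} and \eqref{eq:fourth}.
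\end{lemma}

\subsection{Step 1: the output law depends only on inner products}

Let $\phi(z)=\pi^{-1}e^{-|z|^2}$ be the noise density. Given the message $w$, all the fading vectors and the past outputs $y^{t-1}$, the output at time $t$ has density $\phi(y_t-h_t^\T x_t)$, where $x_t=f_t(w,y^{t-1})$. Multiplying over $t$ and integrating out the independent fading vectors gives
\begin{equation}\label{eq:density}
p(y^n\mid w)=\prod_{\ell=1}^L\E\Bigl[\,\prod_{t\in B_\ell}\phi\bigl(y_t-\gv^\T x_t\bigr)\Bigr],
\qquad \gv\sim\CN(0,I_M).
\end{equation}
Here $(w,y^n)$ is the point at which the density is evaluated. Thus, in spite of the feedback, \emph{the vectors $x_t$ are constants inside the expectation}. Hence $(\gv^\T x_t)_{t\in B_\ell}$ is a zero-mean proper Gaussian vector, and its law is determined by the covariances
\[
\E\bigl[(\gv^\T x_t)(\gv^\T x_s)^*\bigr]=x_s^\He x_t .
\]
It follows that two codes, with any numbers of antennas, have the same $p(y^n\mid w)$ if their inputs have the same inner products within each block at every $(w,y^n)$.

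\subsection{Step 2: reproduce the inner products causally on $T_c$ antennas}

Fix $(w,y^n)$ and a block, and number the inputs of that block $x_1,\dots,x_{T_c}$. Apply the Gram--Schmidt process in time order:
\[
r_t=x_t-\sum_{i<t}(q_i^\He x_t)\,q_i,\qquad
q_t=\begin{cases}r_t/\|r_t\|,&r_t\ne0,\\ 0,&r_t=0.\end{cases}
\]
Define the new input as
\[
x_t'\triangleq\bigl(q_1^\He x_t,\dots,q_t^\He x_t,0,\dots,0\bigr)^\T\in\Cx^{T_c}.
\]
This is a measurable function of $x_1,\dots,x_t$, and hence of the message and the outputs preceding $x_t$. Doing the same in every block therefore defines a feedback code on $T_c$ antennas.

The nonzero $q_i$ are orthonormal and $x_t=\sum_{i\le t}(q_i^\He x_t)q_i$, so $(x_s')^\He x_t'=x_s^\He x_t$ for all $s,t$ in the block. By Step~1, $(\wv,\yv^n)$ has the same law under the two codes. Moreover, $\|x_t'\|$ and $\|x_t\|$ are the same function of $(w,y^n)$. This proves Lemma~\ref{lem:reduction}.\hfill$\square$

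\subsection{Step 3: bound the rate of the reduced code}

By Lemma~\ref{lem:reduction} we may assume that there are $m$ antennas. Let
\[
\Hm\triangleq(\hv_1,\dots,\hv_n),\qquad
\gam_t\triangleq\|\hv_t\|^2,\qquad
\pv_t\triangleq\E\bigl[\|\xv_t\|^2\,\big|\,\Hm\bigr].
\]
Since $\gam_t$ is a sum of $m$ independent unit-mean exponential variables, $\E\gam_t=m$ and $\E\gam_t^2=m(m+1)$. Since $\zv_t$ is independent of $(\xv_t,\Hm)$ and $|\hv_t^\T\xv_t|^2\le\gam_t\|\xv_t\|^2$, we have $\E[|\yv_t|^2\mid\Hm]\le1+\gam_t\pv_t$. For an achievable rate $R$ there is thus a sequence $\epsilon_n\to0$ with
\begin{align}
n(R-\epsilon_n)&\le\Imu(\wv;\yv^n\mid\Hm)\label{eq:fano}\\
&\le\sum_{t=1}^n\bigl(\hen(\yv_t\mid\Hm)-\log(\pi e)\bigr)\label{eq:chain}\\
&\le\sum_{t=1}^n\E\log(1+\gam_t\pv_t),\label{eq:rate}
\end{align}
where \eqref{eq:fano} uses Fano's inequality and the independence of $\wv$ and $\Hm$; \eqref{eq:chain} uses the chain rule, the fact that conditioning reduces entropy, and $\hen(\yv_t\mid\wv,\yv^{t-1},\Hm)=\log(\pi e)$; and \eqref{eq:rate} is the Gaussian maximum entropy bound.

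Under \eqref{eq:second} we have $\frac1n\sum_t\E\pv_t\le P$. The inequality $1+\gam_t\pv_t\le(1+\gam_t)(1+\pv_t)$ and Jensen's inequality turn \eqref{eq:rate} into
\[
R-\epsilon_n\le\log(1+m)+\log(1+P).
\]
Under \eqref{eq:fourth} we have $\frac1n\sum_t\E\pv_t^2\le\frac1n\sum_t\E\|\xv_t\|^4\le\kappa^2P^2$. The Jensen and Cauchy--Schwarz inequalities turn \eqref{eq:rate} into
\[
R-\epsilon_n\le\log\Bigl(1+\frac1n\sum_{t=1}^n\E[\gam_t\pv_t]\Bigr)\le\log\bigl(1+\sqrt{m(m+1)}\,\kappa P\bigr).
\]
Letting $n\to\infty$ proves Theorem~\ref{thm:upper}.\hfill$\square$

\section{Achievability}\label{sec:ach}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $Q=P$ under the second moment constraint and $Q=\kappa P/\sqrt2$ under the fourth moment constraint. For every integer $1\le\tau\le m$,
\begin{equation}\label{eq:lb}
C\ge\Bigl(1-\frac{\tau}{T_c}\Bigr)\log\Bigl(1+\rho\bigl(\tau-\tfrac12\bigr)\Bigr),
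\qquad\rho\triangleq\frac{Q^2}{1+2Q}.
\end{equation}
\end{theorem}

\begin{remark}[Proof of Theorem~\ref{thm:gain}, lower bound]\label{rmk:lower}
For $\alpha=0$ there is nothing to prove. For $\alpha>0$ we have $m\to\infty$, and we take $\tau=\lceil m/\log m\rceil$. Then $\tau/T_c\to0$ and $\log\tau/\log m\to1$. Hence $C\ge(1-o(1))\log m$, and $b(\alpha)\ge\min\{\alpha,1\}$.
\end{remark}

We use the scheme of \cite[Section~V]{Chen}. It is repeated in every block, and only the first $\tau$ antennas are active. We describe the first block, and write $\hv\sim\CN(0,I_\tau)$ for the fading of the active antennas.

\subsection{Downlink training}

At time $t\le\tau$, antenna $t$ alone sends $\sqrt Q$. The outputs form the vector $\yv^\tau=\sqrt Q\,\hv+\zv^\tau$, and both ends compute $\hat\hv=\frac{\sqrt Q}{1+Q}\yv^\tau$. The vectors
\[
\hat\hv\sim\CN\bigl(0,\tfrac{Q}{1+Q}I_\tau\bigr),\qquad
\hv-\hat\hv\sim\CN\bigl(0,\tfrac1{1+Q}I_\tau\bigr)
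\]
are jointly proper Gaussian and uncorrelated, hence independent. The variable $\uv\triangleq\frac{1+Q}{Q}\|\hat\hv\|^2$ has the gamma density $u^{\tau-1}e^{-u}/\Gamma(\tau)$.

\subsection{Data transmission}

At times $\tau<t\le T_c$ the transmitter sends $\xv_t=\sqrt Q\,\vv\sv_t$, where $\vv=\hat\hv^*/\|\hat\hv\|$ and $\sv_t$ is a data symbol. The receiver observes
\begin{equation}\label{eq:data}
\yv_t=\sqrt Q\,\bigl(\|\hat\hv\|+\ev\bigr)\sv_t+\zv_t,
\qquad\ev\triangleq(\hv-\hat\hv)^\T\vv,
\end{equation}
where $\ev\sim\CN(0,\frac1{1+Q})$ given $\hat\hv$.

\emph{Rate analysis:} The channel from the data symbols of a block to the outputs of that block is memoryless across blocks. Take the $\sv_t$ to be i.i.d.\ $\CN(0,1)$, independent of the fading and noise. We have $\|\xv_t\|^2=Q$ during training and $\|\xv_t\|^2=Q|\sv_t|^2$ afterwards. As $\E|\sv_t|^2=1$ and $\E|\sv_t|^4=2$, this input law satisfies the relevant constraint. The coding theorem for memoryless channels with an input cost \cite[Section~7.3]{Gallager} states that every rate below the mutual information of such an input law is achievable. Therefore
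\begin{equation}\label{eq:sum}
T_c\,C\ge\Imu(\sv_{\tau+1},\dots,\sv_{T_c};\yv^{T_c})
\ge\sum_{t=\tau+1}^{T_c}\bigl(\log(\pi e)-\hen(\sv_t\mid\yv_t,\hat\hv)\bigr).
\end{equation}
By \eqref{eq:data},
\[
\E[\yv_t\sv_t^*\mid\hat\hv]=\sqrt Q\,\|\hat\hv\|,\qquad
\E[|\yv_t|^2\mid\hat\hv]=Q\|\hat\hv\|^2+\frac{1+2Q}{1+Q}.
\]
Given $\hat\hv$, the best linear estimate of $\sv_t$ from $\yv_t$ thus has mean square error $1/(1+\rho\uv)$. The Gaussian maximum entropy bound, applied to the estimation error, shows that each term of the sum in \eqref{eq:sum} is at least
\[
\E\log(1+\rho\uv)\ge\log\bigl(1+\rho\,e^{\E\ln\uv}\bigr),
\]
where we used the convexity of $x\mapsto\log(1+\rho e^x)$. Finally,
\begin{equation}\label{eq:digamma}
\E\ln\uv=\psi(\tau)\ge\ln\bigl(\tau-\tfrac12\bigr),
\end{equation}
where $\psi=\Gamma'/\Gamma$. Indeed, the sequence $\psi(k)-\ln(k-\frac12)$ tends to zero, and it is nonincreasing because $\psi(k+1)-\psi(k)=1/k\le\int_{k-1/2}^{k+1/2}dx/x$. This proves Theorem~\ref{thm:lower}.\hfill$\square$

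\section{Conclusion and discussion}\label{sec:concl}

With output feedback, as without it, the capacity is attained with at most $T_c$ antennas. This fact and two standard estimates give the beamforming gain under both input constraints. Nothing in the rest of this section is needed for the proofs above.

\subsection{Comparison with previous work}

Besides the beamforming gain, the proof recovers the three nonasymptotic bounds of \cite{Chen} for all parameter values.
\begin{itemize}
\item Theorem~3 of \cite{Chen} is $C\le2\log(4+3m)+\log(1+4P)$. The bound \eqref{eq:ub2} is smaller term by term.
\item Theorem~5 of \cite{Chen} is $C\le\log(1+\min\{M+2,\sqrt2(T_c+1)\}\kappa P)$. It follows from \eqref{eq:ub4}, since $\sqrt{m(m+1)}<m+1$.
\item Theorem~4 of \cite{Chen} follows from \eqref{eq:lb} with $\tau=\lceil m/\log\max\{4,m\}\rceil$. That theorem has the smaller factor $\max\{\tau-1,\frac12\}\le\tau-\frac12$, subtracts a positive term inside the logarithm, and uses $\kappa P/\sqrt3$ in place of $\kappa P/\sqrt2$.
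\end{itemize}
The main simplification is in the converse. Section~\ref{sec:converse} replaces both converse proofs of \cite{Chen}, which are given in its Section~IV and Appendices~B and~D--F. It needs neither the recursive MMSE estimator and its covariance, nor the second and fourth moment bounds on the estimate, nor the genie that reveals a noisy norm of the estimate. The achievability proof is a shortened form of the one in \cite{Chen}.

\subsection{How the difficulty of the converse is avoided}

The obstacle identified in \cite{Chen} is that feedback correlates the input with a fading vector of high dimension. The inequality $|\hv_t^\T\xv_t|\le\|\hv_t\|\|\xv_t\|$ holds under any correlation, but on the original channel it gives only $C\le\log M+O(1)$. We lower the dimension first and use this inequality afterwards. The correlation does not interfere with the first step, because \eqref{eq:density} is evaluated at one output sequence at a time. Feedback only requires that the new inputs be causal, and the triangular form of Gram--Schmidt ensures this.

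\subsection{Extension to the multiuser broadcast channel}

Consider a fixed number $K$ of users with independent messages, fading and noise, with all outputs fed back, under \eqref{eq:second}. Chen \cite[Section~VI-C]{Chen} conjectured that the sum beamforming gain is $K\min\{\alpha,1\}$. The same arguments prove this.

For the converse, the density \eqref{eq:density} now has one factor for each block and each user, so Lemma~\ref{lem:reduction} holds with the same proof. Step~3 applies to each user separately, since the conditional entropy subtracted in \eqref{eq:chain} is still at least $\log(\pi e)$. Each user's rate therefore satisfies \eqref{eq:ub2}.

For achievability, use the same pilots with $Q=P$. Let $\hv^{(k)}$ and $\vv_k$ be the fading and the beam of user $k$, and send $\sqrt{P/K}\sum_j\vv_j\sv_{j,t}$ with i.i.d.\ $\CN(0,1)$ symbols. The beams are independent with mean zero, so the expected power given the symbols is $\frac PK\sum_j|s_{j,t}|^2$. Put $\av_{kj}=(\hv^{(k)})^\T\vv_j$. For $j\ne k$, independence gives $\E|\av_{kj}|^2=1$. For $j=k$, Jensen's inequality and \eqref{eq:digamma} give
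\[
(\E\av_{kk})^2=\frac{P(\E\sqrt{\uv})^2}{1+P}\ge\frac{P(\tau-\frac12)}{1+P},
\qquad\text{while}\qquad
\E|\av_{kk}|^2=\frac{P\tau+1}{1+P}.
\]
So $\av_{kk}$ has variance at most one. The output of user $k$ is then $\sqrt{P/K}\,(\E\av_{kk})\sv_{k,t}$ plus an uncorrelated term of power at most $1+P$; this decomposition is standard in massive MIMO (cf.~\cite{MLYN}). With independent random codebooks and interference treated as noise, the linear estimation argument of Section~\ref{sec:ach} gives each user any rate below
\[
\Bigl(1-\frac{\tau}{T_c}\Bigr)\log\Bigl(1+\frac{P^2(\tau-\frac12)}{K(1+P)^2}\Bigr).
\]
For the $\tau$ of Remark~\ref{rmk:lower} this is $(1-o(1))\log m$, which matches the converse.

\end{document}
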